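# A short proof of ergodicity for the fractional stochastic Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Debbi and Goldys proved that the Burgers equation with dissipation $(-\Delta)^{\alpha/2}$, $3/2<\alpha<2$, and bounded multiplicative space-time white noise has an invariant measure. For non-degenerate noise they proved uniqueness and convergence in total variation. We derive the whole theorem from one linear energy inequality and one explicit coupling, without using the strong Feller property or irreducibility. The proof also gives an exponential rate.

## 1. Introduction

Let $H=L^2(0,1)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. Put $e_k(\xi)=\sqrt2\sin \pi k\xi$ and $\lambda_k=(\pi k)^\alpha$. The fractional Dirichlet Laplacian $\Lambda=(-\Delta)^{\alpha/2}$ is given by $\Lambda e_k=\lambda_ke_k$. Write $S(t)=e^{-t\Lambda}$ and $\partial=\partial/\partial\xi$. For a cylindrical Wiener process $W$ on $H$, consider
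$$du=\big(-\Lambda u+\partial(u^2)\big)\,dt+g(u)\,dW,\qquad u(0)=x\in H, \tag{1}$$
where $g(u)$ acts by pointwise multiplication. A solution is a continuous adapted $H$-valued process with
$$u(t)=S(t)x+\int_0^tS(t-r)\,\partial(u(r)^2)\,dr+\int_0^tS(t-r)\,g(u(r))\,dW(r).$$

Throughout, $3/2<\alpha<2$ and $g:\mathbb R\to\mathbb R$ is bounded and Lipschitz. Then (1) has a unique solution $u^x$ for every $x\in H$ [2], and the solutions form a Markov family. Write $P_t(x,B)=\mathbb P(u^x(t)\in B)$. These facts are needed to state the theorem, and they are the only facts about (1) that we quote.

**Theorem.**

**(a)** The semigroup $(P_t)$ has an invariant probability measure $\mu$.

**(b)** If $g_0:=\inf|g|>0$, then the invariant probability measure is unique, and there are $C,c>0$ such that
$$\|P_t(x,\cdot)-\mu\|_{TV}\le C(1+\|x\|)\,e^{-ct}\qquad(x\in H,\ t\ge0).$$

### Previous results

Without the rate, this is the main theorem of Brzeźniak, Debbi and Goldys [3]. I know of no other proof, and the recent paper [12] still refers to [3] for ergodicity. That proof follows the scheme of Da Prato and Gątarek [6] for $\alpha=2$ and has four parts.

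1. Existence uses stochastic integration in $L^q$, product theorems in Bessel potential spaces, a logarithmic energy estimate, and a further smoothing argument for tightness.
2. The strong Feller property uses a gradient estimate for a truncated equation. Its proof is omitted, with a reference to [6].
3. Irreducibility uses a separate control and Girsanov argument.
4. The conclusion uses theorems of Khas'minskii, Doob and Stettner.

For $\alpha=2$ and additive noise, exponential rates were obtained by Goldys and Maslowski [10], and by Da Prato, Debussche and Tubaro [5] using reflection coupling. See [8] for recent work on that case.

### What is new

The main simplification is Proposition 5, which replaces parts 2 and 3. We couple two solutions by writing the second as
$$Y=X+(1-t/T)\rho .$$
Coupling by change of measure is due to Arnaudon, Thalmaier and Wang [1], and Wang [14] introduced a drift of order $(X-Y)/(T-t)$ for multiplicative noise. The usual analysis applies Itô's formula to $\|X-Y\|^2$. This requires $g(X)-g(Y)$ to be Hilbert–Schmidt, which fails for white noise. To remove that requirement, Wang and Zhang [15] use gradient estimates instead of coupling.

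Our observation is that $\rho$ solves a nonsingular equation with the same Lipschitz constants as the equation for $X$. The ordinary fixed-point lemma therefore constructs the coupling and supplies the only estimate it needs, for any two starting points. This is a finite-difference version of the interpolation behind the Bismut–Elworthy–Li formula [9].

Part 1 is replaced by one differential inequality, (8) below, which gives both a Lyapunov function and tightness. It combines an elementary product estimate with the random choice of damping of Da Prato and Debussche [4] (see also [5]).

Part 4 is replaced by a few lines, following Hairer and Mattingly's proof of Harris' theorem [11]. To my knowledge, the resulting exponential rate is new for (1).

### Conventions and tools

Constants $C,C_p$ may depend on $\alpha$ and $g$, but never on the initial condition. A mild equation is equivalent to the scalar Itô equations for its Fourier coefficients. For (1) these are
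$$d\langle u,e_k\rangle=-\big(\lambda_k\langle u,e_k\rangle+\langle u^2,\partial e_k\rangle\big)dt+\langle g(u)e_k,dW\rangle .$$
All computations with differentials are meant in this sense. For a function $z$ on $[0,1]$, put
$$[z]=\sup_{\xi\ne\xi'}\frac{|z(\xi)-z(\xi')|}{|\xi-\xi'|^{1/4}}.$$

We use four textbook results: the Burkholder–Davis–Gundy (BDG) inequality, Girsanov's theorem for bounded shifts, the Krylov–Bogoliubov theorem, and Kolmogorov's continuity criterion. The last is used in two forms ([13, §1.4], [7, Appendix A]).

**(K1)** Let $Y$ be an $H$-valued process on $[0,1]$ with $Y(0)=0$ and $\|Y(t)-Y(t')\|_{L^8(\Omega;H)}\le A|t-t'|^{1/6}$. Then $Y$ has a continuous version, and $\mathbb E\sup_t\|Y(t)\|^8\le CA^8$.

**(K2)** Let $1/4<\kappa\le 1$. Let $Y$ be a real random field on $[0,1]^2$ such that
$$\|Y(t,\xi)-Y(t',\xi')\|_{L^p(\Omega)}\le c_pA\big(|t-t'|^{1/6}+|\xi-\xi'|^{\kappa}\big)\quad\text{for all }p\ge2.$$
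Then $Y$ has a continuous version, and $\mathbb E\sup_t[Y(t,\cdot)]^p\le C_pA^p$ for all $p\geq 2$. The constants $C_p$ depend only on $\kappa$ and the family $(c_p)$.

## 2. Standard preliminaries

This section is routine, but we include the proofs. Since $\alpha>3/2$,
$$\beta:=\frac3{2\alpha}<1,\qquad \theta:=\frac13-\frac1{2\alpha}>0 .$$
For $f\in L^1(0,1)$ we have $S(t)\partial f=-\sum_k e^{-\lambda_kt}\langle f,\partial e_k\rangle e_k$. Hence, for $0<t\le1$,
$$\|S(t)\partial f\|\le\Big(2\sum_k(\pi k)^2e^{-2\lambda_kt}\Big)^{1/2}\|f\|_{L^1}\le Ct^{-\beta}\|f\|_{L^1}. \tag{2}$$

For $\gamma\ge0$ and a progressively measurable $H$-valued process $f$, acting by multiplication, set
$$Z_\gamma f(t)=\int_0^te^{-\gamma(t-r)}S(t-r)f(r)\,dW(r),\qquad 0\le t\le1.$$

**Lemma 1.** Let $\gamma\ge1$.

(i) Suppose $\|f(t)\|\le F$ for all $t$, where $F\in L^8(\Omega)$. Then $Z_\gamma f$ is continuous in $H$, and
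$$\mathbb E\sup_{t\le1}\|Z_\gamma f(t)\|^8\le C\gamma^{-8\theta}\,\mathbb EF^8.$$

(ii) Suppose $|f(t,\xi)|\le\|g\|_\infty$. Then $Z_\gamma f$ is continuous in $(t,\xi)$ and vanishes at $\xi=0,1$. For every $p\ge2$,
$$\mathbb E\sup_{t\le1}[Z_\gamma f(t)]^p\le C_p\gamma^{-p\theta}.$$

*Proof.* Put $m_k=\lambda_k+\gamma$ and $\phi_k(t,r)=1_{r<t}\,e^{-m_k(t-r)}$. Direct computation gives
$$\int_{\mathbb R}\phi_k(t,r)^2dr=\frac1{2m_k},\qquad \int_{\mathbb R}\big(\phi_k(t,r)-\phi_k(t',r)\big)^2dr=\frac{1-e^{-m_k|t-t'|}}{m_k}\le\frac{|t-t'|^{1/3}}{m_k^{2/3}}.$$
Also
$$\sum_km_k^{-2/3}\le\int_0^\infty\big((\pi y)^\alpha+\gamma\big)^{-2/3}dy=C\gamma^{-2\theta}.$$

(i) Since $\|f(r)e_k\|^2\le2F^2$, the stochastic integral $Z_\gamma f(t)-Z_\gamma f(t')$ has quadratic variation
$$\sum_k\int_0^1\big(\phi_k(t,r)-\phi_k(t',r)\big)^2\|f(r)e_k\|^2dr\le CF^2\gamma^{-2\theta}|t-t'|^{1/3}.$$
Apply BDG and (K1).

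(ii) We have
$$Z_\gamma f(t)(\xi)=\int_0^1\Big\langle f(r)\sum_k\phi_k(t,r)e_k(\xi)e_k,\ dW(r)\Big\rangle,$$
which vanishes at $\xi=0,1$. Moreover,
$$|e_k(\xi)-e_k(\xi')|^2\le8\min(1,\pi k|\xi-\xi'|)^2\le8m_k^{1/3}|\xi-\xi'|^{\alpha/3}.$$
By Parseval's identity, the increment between $(t,\xi)$ and $(t',\xi')$ has quadratic variation at most
$$\|g\|_\infty^2\sum_k\int_{\mathbb R}\big(\phi_k(t,r)e_k(\xi)-\phi_k(t',r)e_k(\xi')\big)^2dr\le C\gamma^{-2\theta}\big(|t-t'|^{1/3}+|\xi-\xi'|^{\alpha/3}\big).$$
Apply BDG and (K2) with $\kappa=\alpha/6>1/4$. ∎

**Lemma 2.** For every $L>0$ there is $T=T(L)\in(0,1]$ with the following property. Let $b(t,\omega,\cdot):H\to L^1$ and $\sigma(t,\omega,\cdot):H\to H$ be progressively measurable, $L$-Lipschitz, and of norm at most $L$ at $0$. Then for every $x\in H$ the equation
$$dX=\big(-\Lambda X+\partial b(t,X)\big)dt+\sigma(t,X)\,dW,\qquad X(0)=x,$$
has a solution on $[0,1]$, and
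$$\mathbb E\sup_{t\le T}\|X(t)\|\le6\|x\|+3. \tag{3}$$
For $t\le1$, the map $x\mapsto X(t)\in L^8(\Omega;H)$ is continuous. Any solution up to a stopping time $\tau\le1$ agrees with $X$ on $[0,\tau]$.

*Proof.* Write the equation as $X=S(\cdot)x+\Phi(X)$. On continuous adapted processes use the norm
$$\mathcal N(X)=\Big(\mathbb E\sup_{t\le1}\|e^{-\gamma t}X(t)\|^8\Big)^{1/8}.$$
Note that $e^{-\gamma t}Z_0f(t)=Z_\gamma(e^{-\gamma\,\cdot}f)(t)$. By (2) and Lemma 1(i), both $\mathcal N(\Phi(0))$ and the Lipschitz constant of $\Phi$ are at most $CL(\gamma^{\beta-1}+\gamma^{-\theta})$. Choose $\gamma=\gamma(L)\ge1$ so that this is at most $1/2$.

The contraction principle gives a solution that is Lipschitz in $x$ and satisfies $\mathcal N(X)\le2\|x\|+1$. With $T=1/\gamma$, this gives (3).

If $Y$ is a solution up to $\tau$, let $\tau_n=\tau\wedge\inf\{t:\|X(t)-Y(t)\|\ge n\}$. The same estimate shows that the finite number $\mathcal N(1_{[0,\tau_n]}(X-Y))$ is at most half of itself, so it is zero. Let $n\to\infty$. ∎

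**The truncated equation.** Let $\pi_N$ be the nearest-point projection of $H$ onto the closed ball of radius $N$, and put $q_N(w)=(\pi_Nw)^2$. The map $q_N:H\to L^1$ is $2N$-Lipschitz. Thus Lemma 2, with $L_N=\max(2N,\operatorname{Lip}g,\|g\|_\infty)$, gives a solution $X_N^x$ of
$$dX=\big(-\Lambda X+\partial q_N(X)\big)dt+g(X)\,dW,\qquad X(0)=x. \tag{4}$$
Since $X_N^x$ is the limit of Picard iterates, its law does not depend on the probability space or the Wiener process used. By the last assertion of Lemma 2,
$$u^x=X_N^x\ \text{ on }[0,1],\text{ up to the first time either has norm}\ge N. \tag{5}$$

## 3. The energy inequality and part (a)

Put $a=\alpha/2$ and fix $s$ with $1-a<s<1/4$. This is possible because $\alpha>3/2$.

For a $2$-periodic function $f=\sum_{k\in\mathbb Z}\hat f_ke^{i\pi k\xi}$ and $\kappa>0$, put
$$\|f\|^2=\frac12\int_{-1}^1f^2,\qquad |f|_\kappa^2=\sum_k|\pi k|^{2\kappa}|\hat f_k|^2 .$$
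We identify elements of $H$ with their odd $2$-periodic extensions, which preserves $\|\cdot\|$. For $v\in H$,
$$|v|_a^2=\sum_k\lambda_k\langle v,e_k\rangle^2\ge4\|v\|^2,\qquad \|v\|\le|v|_s\le|v|_{1-s}\le|v|_a .$$
The sets $\{v\in H:|v|_s\le R\}$ are compact in $H$.

**Lemma 3.** There is $\delta>0$ with the following property. If $z(0)=z(1)=0$ and $[z]\le\delta$, then $|z|_s\le1$, and every finite linear combination $v$ of the $e_k$ satisfies
$$|\langle(v+z)^2,\partial v\rangle|\le\tfrac14\,(|v|_a+1)\,|v|_a .$$

*Proof.* Let $D_hf=f(\cdot+h)-f$. Parseval's identity and scaling in $h$ give, for a constant $c_s>0$,
$$|f|_s^2=c_s\int_0^\infty\|D_hf\|^2\,h^{-1-2s}\,dh .$$
The extension of $z$ satisfies $|z|\le[z]$ and $|D_hz|\le2[z]\min(1,h^{1/4})$ pointwise. So for every $2$-periodic $w$,
$$\|D_h(zw)\|\le[z]\big(\|D_hw\|+2\min(1,h^{1/4})\|w\|\big).$$
Since $0<s<1/4$, integrating in $h$ gives
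$$|zw|_s\le C_0[z]\,(|w|_s+\|w\|).$$

Set $\delta=1/(16C_0)$. Taking $w=1$ gives $|z|_s\le1$. Taking $w=2v+z$ then gives $|z(2v+z)|_s\le\frac14(|v|_a+1)$. Finally, $\langle v^2,\partial v\rangle=0$, so Cauchy–Schwarz in Fourier variables gives
$$|\langle(v+z)^2,\partial v\rangle|=\Big|\frac12\int_{-1}^1z(2v+z)\,\partial v\Big|\le|z(2v+z)|_s\,|v|_{1-s}\le\tfrac14(|v|_a+1)|v|_a.\qquad∎$$

**Proposition 4.** There is $K>0$ such that for all $x\in H$,
$$\mathbb E\|u^x(1)\|\le\tfrac12\|x\|+K,\qquad \mathbb E\sup_{t\le1}\|u^x(t)\|\le\|x\|+K,\qquad \mathbb E\int_0^1|u^x(t)|_s\,dt\le\|x\|+K. \tag{6}$$

*Proof.* Write $u=u^x$ and $z_\gamma=Z_\gamma g(u)$. Let $\Gamma$ be the least integer $\gamma\ge1$ with $\sup_{t\le1}[z_\gamma(t)]\le\delta$. By Lemma 1(ii) with $p=2/\theta$,
$$\mathbb P(\Gamma>n)\le\mathbb P\Big(\sup_{t\le1}[z_n(t)]>\delta\Big)\le Cn^{-2}.$$
Hence $3\,\mathbb E\Gamma\le K$ for a constant $K$ independent of $x$.

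For each integer $\gamma$ we have $dz_\gamma=-(\Lambda+\gamma)z_\gamma\,dt+g(u)\,dW$, so the equation for $u-z_\gamma$ contains no stochastic integral. Almost surely, these countably many equations hold simultaneously. We may therefore fix $\omega$ and take $\gamma=\Gamma(\omega)$. With $z=z_\Gamma$ and $v=u-z$,
$$v(t)=S(t)x+\int_0^tS(t-r)\big(\partial(v+z)^2+\Gamma z\big)(r)\,dr. \tag{7}$$

To justify the energy estimate, let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. Let $v_n$ solve the ordinary differential equation
$$\dot v_n=-\Lambda v_n+\Pi_n\big(\partial(v_n+z)^2+\Gamma z\big),\qquad v_n(0)=\Pi_nx.$$
By Lemma 3,
$$\frac12\frac d{dt}\|v_n\|^2+|v_n|_a^2\le\frac14|v_n|_a^2+\Big(\Gamma+\frac14\Big)|v_n|_a\le\frac12|v_n|_a^2+2\Gamma^2 .$$
That is,
$$\frac d{dt}\|v_n\|^2+|v_n|_a^2\le4\Gamma^2. \tag{8}$$
So $v_n$ exists on $[0,1]$. Since $|v_n|_a^2\ge4\|v_n\|^2$,
$$\|v_n(t)\|^2\le e^{-4t}\|x\|^2+\Gamma^2,\qquad\int_0^1|v_n|_a^2\,dt\le\|x\|^2+4\Gamma^2. \tag{9}$$

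Subtract the mild equation for $v_n$ from the projection of (7). By (2) and (9), there is $C'=C'(\omega,x)$, independent of $n$, such that
$$\|v(t)-v_n(t)\|\le\varepsilon_n+C'\int_0^t(t-r)^{-\beta}\|v(r)-v_n(r)\|\,dr .$$
Here $\varepsilon_n=\sup_{t\le 1}\|v(t)-\Pi_nv(t)\|$ tends to $0$ because $v$ is continuous. For $\lambda$ large and independent of $n$, it follows that $\sup_{t\le1}e^{-\lambda t}\|v(t)-v_n(t)\|\le2\varepsilon_n$. By Fatou's lemma, (9) therefore holds for $v$.

Since $\|z\|\le|z|_s\le1\le\Gamma$, we obtain
$$\|u(t)\|\le e^{-2t}\|x\|+2\Gamma\quad(t\le1),\qquad\int_0^1|u|_s\,dt\le\|x\|+3\Gamma .$$
Taking expectations gives (6). ∎

*Remark.* The same pathwise argument applies to $X_N^x$ up to its exit time from the ball, and gives $\mathbb P(\sup_{t\le1}\|X^x_N(t)\|\ge N)\le(\|x\|+K)/N$. So it also reproves the non-explosion result quoted from [2].

**Proof of Theorem (a).** Let $\varphi\in C_b(H)$ and $t\le1$. By (5) and (6),
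$$|P_t\varphi(x)-\mathbb E\varphi(X_N^x(t))|\le2\|\varphi\|_\infty(\|x\|+K)/N .$$
By Lemma 2, $P_t\varphi$ is thus a locally uniform limit of continuous functions. The semigroup property extends this continuity to all $t$, so $(P_t)$ is Feller.

By (6) and the Markov property, every integer $j\ge0$ satisfies $\mathbb E\|u^0(j)\|\le2K$, and hence $\mathbb E\int_j^{j+1}|u^0(t)|_s\,dt\le3K$. The measures $\mu_n=\frac1n\int_0^nP_t(0,\cdot)\,dt$ therefore satisfy $\int|x|_s\,\mu_n(dx)\le3K$, so they are tight. By the Krylov–Bogoliubov theorem, any weak limit point $\mu$ is invariant. By lower semicontinuity,
$$\int\|x\|\,\mu(dx)\le3K. \tag{10}$$
∎

## 4. The coupling

From now on assume $g_0=\inf|g|>0$.

**Proposition 5.** For every $R>0$ there is $\eta\in(0,\frac12]$ with the following property. If $\|x\|+\|y\|\le R$, then $P_1(x,\cdot)$ and $P_1(y,\cdot)$ both dominate a common measure of mass at least $\eta$.

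*Proof.* Put $N=24R+12$, $T=T(L_N)$, $q=q_N$ and $X=X_N^x$. Let $\ell(t)=1-t/T$.

*Step 1: a process that starts at $y$ and ends at $X(T)$.* For $t<T$ and $w\in H$, define
$$b(t,w)=\frac{q(X(t)+\ell(t)w)-q(X(t))}{\ell(t)},\qquad\sigma(t,w)=\frac{g(X(t)+\ell(t)w)-g(X(t))}{\ell(t)} .$$
Set $b=\sigma=0$ for $t\ge T$. Both maps vanish at $w=0$. Both are $L_N$-Lipschitz in $w$, because the factors $\ell(t)$ cancel. Lemma 2 gives a solution of
$$d\rho=\big(-\Lambda\rho+\partial b(t,\rho)\big)dt+\sigma(t,\rho)\,dW,\qquad\rho(0)=y-x .$$

On $[0,T]$ put $Y=X+\ell\rho$. Then $Y(0)=y$ and $Y(T)=X(T)$. The product rule gives
$$dY=\big(-\Lambda Y+\partial q(Y)\big)dt+g(Y)\,dW-\frac{\rho}{T}\,dt. \tag{11}$$

The bound (3) applies to both $X$ and $\rho$, so $\mathbb E\sup_{t\le T}(\|X\|+\|\rho\|)\le12R+6=N/2$. Hence the event
$$G=\Big\{\sup_{t\le T}\big(\|X(t)\|+\|\rho(t)\|\big)<N\Big\}$$
has probability at least $1/2$. On $G$, both $X$ and $Y$ have norm less than $N$ throughout $[0,T]$.

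*Step 2: removing the extra drift.* Let
$$\tau=T\wedge\inf\{t:\|X(t)\|+\|\rho(t)\|\ge N\},\qquad\psi(t)=1_{t<\tau}\,\frac{\rho(t)}{T\,g(Y(t))},$$
where the quotient is pointwise in $\xi$. Then $\int_0^T\|\psi\|^2dt\le J:=N^2/(Tg_0^2)$. Put
$$D=\exp\Big(\int_0^T\langle\psi,dW\rangle-\frac12\int_0^T\|\psi\|^2dt\Big),\qquad d\mathbb Q=D\,d\mathbb P .$$
By Girsanov's theorem, $\widetilde W=W-\int_0^\cdot\psi\,dt$ is a cylindrical Wiener process under $\mathbb Q$.

By (11), up to time $\tau$ the process $Y$ solves (4) with noise $\widetilde W$ and initial value $y$. By Lemma 2, it agrees on $[0,\tau]$ with the solution of that equation, whose $\mathbb Q$-law is the law of $X_N^y$. On $G$ we have $\tau=T$, and neither $X$ nor $Y$ reaches norm $N$. So (5) gives, for every Borel set $B\subset H$,
$$P_T(x,B)\ge\mathbb E\big[1_G1_B(X(T))\big],\qquad P_T(y,B)\ge\mathbb E\big[D\,1_G1_B(Y(T))\big].$$
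Since $Y(T)=X(T)$, both measures dominate
$$m(B):=\mathbb E\big[(1\wedge D)\,1_G1_B(X(T))\big].$$

*Step 3: the mass of $m$.* The variable $D^{-1}$ is the product of $\exp\int_0^T\|\psi\|^2dt$ and the stochastic exponential of $-\int\langle\psi,dW\rangle$. Hence $\mathbb ED^{-1}\le e^J$. By Cauchy–Schwarz,
$$\tfrac14\le\mathbb P(G)^2\le\mathbb E\big[(1\wedge D)1_G\big]\;\mathbb E\big[1\vee D^{-1}\big]\le m(H)\,(1+e^J).$$
The measure $mP_{1-T}$ has the required property, with $\eta=1/(4+4e^J)$. ∎

## 5. Proof of part (b)

Take $\eta$ from Proposition 5 with $R=16K$, and put $M=2K/\eta$. For a signed measure $\nu$ on $H$, let
$$\|\nu\|_*=\int(M+\|w\|)\,|\nu|(dw).$$
Let $x,y\in H$ and $d=\|x\|+\|y\|$. By Proposition 5 and the first bound in (6),
$$\|P_1(x,\cdot)-P_1(y,\cdot)\|_*\le2M\big(1-\eta1_{d\le16K}\big)+\tfrac12d+2K .$$
The right side is at most $2M-2K+\frac34d$. For $d\le16K$ this holds because $2M\eta=4K$, and for $d>16K$ it holds because $4K<d/4$. Since $2K=M\eta$ and $\eta\le\frac12$,
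$$\|P_1(x,\cdot)-P_1(y,\cdot)\|_*\le(1-\eta/2)\,(2M+\|x\|+\|y\|). \tag{12}$$

Let $\nu\neq0$ have total mass zero and Jordan decomposition $\nu^+-\nu^-$. Then
$$\nu P_1=\frac1{\nu^+(H)}\iint\big(P_1(x,\cdot)-P_1(y,\cdot)\big)\,\nu^+(dx)\,\nu^-(dy),$$
so (12) gives $\|\nu P_1\|_*\le(1-\eta/2)\|\nu\|_*$.

Iterate this from $\nu=\delta_x-\mu$, where $\mu$ is the measure from part (a). Markov kernels do not increase total variation, so (10) gives
$$\|P_t(x,\cdot)-\mu\|_{TV}\le M^{-1}(1-\eta/2)^{\lfloor t\rfloor}\,(2M+3K+\|x\|).$$
This is the asserted rate.

Finally, let $\mu'$ be any invariant probability measure. By dominated convergence,
$$\mu'(B)=\int P_t(x,B)\,\mu'(dx)\longrightarrow\mu(B)\qquad(t\to\infty)$$
for every Borel set $B$. Hence $\mu'=\mu$. ∎
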